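\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\Ex{\mathbb E}
\def\A{\mathcal A}
\let\ph\varphi
\let\weakto\rightharpoonup

\begin{document}

\title[From large deviations to the Wasserstein gradient flow: a short proof]{From large deviations to the Wasserstein gradient flow: a short proof of the micro-macro passage}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Adams, Dirr, Peletier and Zimmer proved that the large-deviations rate functional of independent Brownian particles over a short time $h$, minus its leading Wasserstein term, Gamma-converges to half the change in entropy. We give a short, self-contained proof. The lower bound holds for every $h>0$ and follows from Plancherel's theorem and the maximum modulus principle. The upper bound follows from one explicit coupling and dominated convergence.

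The densities need not be continuous or close to a constant, and the recovery sequence can be taken constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Particles and gradient flows}

In 1931, Schr\"odinger~\cite{Sch31} asked how a large cloud of independent Brownian particles is most likely to move from a density $\rho_0$ to a prescribed density $\rho$. In the language of large deviations, the probability that $n$ particles make this transition in time $h$ behaves like $\exp[-nJ_h(\rho\,;\rho_0)]$. The rate functional $J_h$ vanishes when $\rho$ is obtained from $\rho_0$ by solving the diffusion equation $\partial_t\rho=\partial_{xx}\rho$ up to time $h$.

Jordan, Kinderlehrer and Otto~\cite{JKO98} approximated the same equation by repeated minimization of
\[
K_h(\rho\,;\rho_0):=\frac1{2h}d(\rho,\rho_0)^2+E(\rho)-E(\rho_0),
\]
where $d$ is the Wasserstein distance and $E$ the entropy. Adams, Dirr, Peletier and Zimmer~\cite{ADPZ11} found that the two descriptions agree for small $h$: in the sense of Gamma-convergence, $J_h$ and $\frac12K_h$ have the same expansion up to $o(1)$. The purpose of this paper is to give a simpler proof of their theorem.

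\subsection*{The lower bound as a maximum principle}
The hardest step in~\cite{ADPZ11} is to show that a certain normalization constant $Z_h$ satisfies $\limsup_{h\to0}Z_h\leq1$. We regard $Z_h$ as a holomorphic function of $z=1/(2h)$. For imaginary $z$ it is a matrix element of a unitary operator, the Fourier transform, and so has modulus at most one. The maximum principle carries this bound to all $h>0$.

\subsection*{The upper bound as a change of coordinate}
Here we need a good coupling of $\rho_0$ and $\rho$. We let the particles diffuse for time $h$ in a coordinate that lies midway between the initial and the final position, and then rearrange them monotonically into $\rho$. Both marginals are exact by construction, and the error is a sum of two terms that vanish by dominated convergence.

\medskip
Section~\ref{sec:setting} contains the definitions and Section~\ref{sec:statement} the theorem. Section~\ref{sec:discussion} compares the argument with earlier ones. In Section~\ref{sec:outline} we reduce the theorem to two lemmas, which are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. We use the same symbol for a measure and its Lebesgue density, and $C$ denotes constants that do not depend on $h$.

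\section{Rate functional, entropy and Wasserstein distance}
\label{sec:setting}

Fix $L>0$. Let $\A$ be the set of probability densities on $[0,L]$ that are essentially bounded from above and away from zero; we extend them by zero to $\R$. For $\rho_0,\rho\in\A$ let $\Gamma(\rho_0,\rho)$ be the set of couplings, that is, of probability measures on $\R^2$ with first marginal $\rho_0$ and second marginal $\rho$. Set
\[
E(\rho):=\int_\R\rho\log\rho\,dx,
\qquad
d(\rho,\rho_0)^2:=\inf_{q\in\Gamma(\rho_0,\rho)}\iint(x-y)^2\,dq.
\]
The heat kernel and the joint law of a particle at times $0$ and $h$ are
\[
p_h(x,y):=\frac1{\sqrt{4\pi h}}\,e^{-(y-x)^2/4h},
\qquad
q_0(x,y):=\rho_0(x)p_h(x,y).
\]
The rate functional of~\cite{ADPZ11} is
\[
J_h(\rho\,;\rho_0):=\inf_{q\in\Gamma(\rho_0,\rho)}H(q\,|\,q_0),
\]
where $H(q\,|\,q_0)=\iint q\log(q/q_0)$ if $q\ll q_0$, and $H(q\,|\,q_0)=+\infty$ otherwise. Finally, for $0<\delta\leq1/L$ let
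\[
A_\delta:=\Bigl\{\rho\in L^\infty(0,L):\ \int_0^L\rho=1,\ \|\rho-L^{-1}\|_\infty<\delta\Bigr\}\subset\A .
\]

\section{The central result}
\label{sec:statement}

\begin{theorem}
\label{th:main}
For all $\rho_0,\rho\in\A$, the difference
\[
R_h(\rho\,;\rho_0):=J_h(\rho\,;\rho_0)-\frac1{4h}d(\rho,\rho_0)^2-\frac12E(\rho)+\frac12E(\rho_0)
\]
is nonnegative for every $h>0$ and tends to zero as $h\to0$.

Consequently, for every $0<\delta\leq1/L$ and every $\rho_0\in A_\delta$,
\[
J_h(\,\cdot\,;\rho_0)-\frac1{4h}d(\,\cdot\,,\rho_0)^2\longrightarrow\frac12E(\cdot)-\frac12E(\rho_0)
\qquad\text{as }h\to0,
\]
in the sense of Gamma-convergence in $A_\delta$ with the narrow topology. More precisely:
\begin{enumerate}
\item\label{item:lower} (Lower bound) Whenever $\rho^h\weakto\rho$ in $A_\delta$,
\[
\liminf_{h\to0}\Bigl[J_h(\rho^h;\rho_0)-\frac1{4h}d(\rho^h,\rho_0)^2\Bigr]\geq\frac12E(\rho)-\frac12E(\rho_0).
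\]
\item\label{item:recovery} (Recovery sequence) For every $\rho\in A_\delta$, the constant sequence $\rho^h=\rho$ satisfies
\[
\lim_{h\to0}\Bigl[J_h(\rho^h;\rho_0)-\frac1{4h}d(\rho^h,\rho_0)^2\Bigr]=\frac12E(\rho)-\frac12E(\rho_0).
\]
\end{enumerate}
\end{theorem}

This contains the main theorem of~\cite{ADPZ11}, which asserts the Gamma-convergence for some small $\delta$ and for continuous $\rho_0\in A_\delta$.

\section{Discussion}
\label{sec:discussion}

\emph{What the proof uses.}
Beyond calculus we need Jensen's inequality, Plancherel's theorem, the maximum modulus principle, Lebesgue's differentiation theorem and dominated convergence. No result from optimal transport or from the papers discussed below is assumed.

\smallskip
\emph{The original proof.}
The kernel $k_h$ of Section~\ref{sec:outline}, and the reduction of the lower bound to an estimate of its mass $Z_h$, come from~\cite{ADPZ11}. There $Z_h$ is estimated by expanding around the uniform density and comparing two competing terms in a Fourier seminorm. The comparison is favourable only for small $\delta$. Lemma~\ref{lemma:lower} replaces this whole analysis. The recovery sequence of~\cite{ADPZ11} is obtained by Laplace's method and is shown to converge to $\rho$ in $L^1$. Ours is constant, so that it lies in $A_\delta$ automatically.

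\smallskip
\emph{Dynamic proofs.}
Duong, Laschos and Renger~\cite{DLR13} and Erbar, Maas and Renger~\cite{EMR15} represent $J_h$ as an infimum over curves of measures, and they treat drifts and, in~\cite{EMR15}, all dimensions. The inequality $R_h\geq0$ is known by this route. Its derivation is brief once one has the dynamic representation, the chain rule for the entropy along Wasserstein curves, and the Benamou--Brenier formula; we need none of the three. The upper bound in~\cite{EMR15} regularizes a geodesic by the heat flow, and uses displacement convexity and contraction estimates. Both papers assume that $\rho_0$ has finite Fisher information, which fails in $A_\delta$ because of the jumps at $0$ and $L$. See~\cite{CT21,MTV20} for further developments of the dynamic method.

\smallskip
\emph{Static proofs.}
Pal~\cite{Pal24} proved the pointwise limit, for a class of convex costs, by Gaussian approximation of the optimal coupling. He assumes continuous densities and a uniform second-order expansion of the duality gap. The closest precedent for our upper bound is the work of Nenna, Pass, Pegon and Tocquec~\cite{NPPT26} on non-degenerate costs, with Lipschitz densities and a $C^{2,1}$ duality gap. They add Gaussian noise of varying covariance in tubular coordinates, show that centering makes the error in the marginals negligible, and remove that error with the shadow construction of Eckstein and Nutz~\cite{EN22}. Section~\ref{sec:upper} follows the same strategy, and our monotone rearrangement is a one-dimensional shadow. The simplification lies in the choice of a coordinate in which the noise has \emph{constant} variance. The corrected coupling is then given by the single formula~\eqref{eq:VU}, which needs no regularity of the densities and no separate treatment of the boundary.

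\smallskip
\emph{Complex interpolation.}
The proof of Lemma~\ref{lemma:lower} is a Phragm\'en--Lindel\"of argument of the kind used in Stein's interpolation theorem for analytic families of operators~\cite{Ste56}. The passage from Plancherel's theorem to an entropy inequality by interpolation goes back to Hirschman's uncertainty principle~\cite{Hir57}. We know of no earlier application of this method to $Z_h$.

\section{Outline of the proof}
\label{sec:outline}

\subsection{The duality gap}
Fix $\rho_0,\rho\in\A$, and let $X,Y\colon[0,1]\to[0,L]$ be the inverses of their distribution functions. These maps are increasing and bi-Lipschitz, with
\begin{equation}
\label{eq:quantile}
X'(s)=\frac1{\rho_0(X(s))},\qquad Y'(s)=\frac1{\rho(Y(s))}\qquad\text{for a.e. }s.
\end{equation}
If $U$ is uniformly distributed on $(0,1)$, then $X(U)$ has law $\rho_0$ and $Y(U)$ has law $\rho$. Define a continuous function $D$ on $[0,L]^2$ by
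\begin{equation}
\label{def:D}
D(X(s),Y(t)):=\int_s^t\bigl(X(r)-X(s)\bigr)Y'(r)\,dr.
\end{equation}
Monotonicity of $X$ and $Y$ and expansion of the integral give
\begin{equation}
\label{eq:gap}
0\leq D(x,y)=\ph(x)+\psi(y)-xy,
\end{equation}
where $\psi(Y(t)):=\int_0^tXY'$ and $\ph(X(s)):=X(s)Y(s)-\psi(Y(s))$.

By~\eqref{eq:gap}, $(x-y)^2-2D(x,y)$ is a function of $x$ plus a function of $y$, so its integral is the same for all couplings. Moreover $\iint D\,dq\geq0$, with equality when $q$ is the law of $(X(U),Y(U))$. Therefore
\begin{equation}
\label{eq:dq}
\iint\bigl[(x-y)^2-2D(x,y)\bigr]\,dq=d(\rho,\rho_0)^2\qquad\text{for all }q\in\Gamma(\rho_0,\rho).
\end{equation}

\subsection{Reduction to two lemmas}
On $[0,L]^2$ set
\[
k_h(x,y):=\frac1{\sqrt{4\pi h}}\sqrt{\rho_0(x)\rho(y)}\;e^{-D(x,y)/2h},
\qquad
Z_h:=\iint k_h\,dxdy.
\]
The function
\[
\log\frac{k_h}{q_0}(x,y)=\frac{(x-y)^2-2D(x,y)}{4h}+\frac12\log\rho(y)-\frac12\log\rho_0(x)
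\]
is bounded on $[0,L]^2$. Integrating it against a coupling $q$ and using~\eqref{eq:dq}, we obtain
\begin{equation}
\label{eq:R}
R_h(\rho\,;\rho_0)=\inf_q\iint q\log\frac q{k_h}\,dxdy,
\end{equation}
where $q$ runs over the absolutely continuous elements of $\Gamma(\rho_0,\rho)$.

\begin{lemma}
\label{lemma:upper}
There are absolutely continuous $q_h\in\Gamma(\rho_0,\rho)$ with $\lim_{h\to0}\iint q_h\log(q_h/k_h)=0$.
\end{lemma}

\begin{lemma}
\label{lemma:lower}
$Z_h\leq1$ for every $h>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Jensen's inequality and Lemma~\ref{lemma:lower}, every integral in~\eqref{eq:R} is at least $-\log Z_h\geq0$. Thus $R_h\geq0$, and Lemma~\ref{lemma:upper} gives $R_h\to0$. This proves the first assertion and part~(\ref{item:recovery}).

For part~(\ref{item:lower}) we apply $R_h(\rho^h;\rho_0)\geq0$; it remains to show that $\liminf E(\rho^h)\geq E(\rho)$. Since the $\rho^h$ are uniformly bounded, narrow convergence implies $\int_0^L g\rho^h\to\int_0^L g\rho$ for every $g\in L^1(0,L)$. By Jensen's inequality again, $E(\rho^h)\geq\int_0^L\rho^h\log\rho\to E(\rho)$.
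\end{proof}

\section{Upper bound}
\label{sec:upper}

We prove Lemma~\ref{lemma:upper}. Put $\sigma:=\sqrt{2h}$, and let $U,N,N'$ be independent random variables, with $U$ uniform on $(0,1)$ and $N,N'$ standard normal. We write $\Ex'$ for the expectation over $N'$ alone.

\subsection{The coupling}
Define
\[
a:=\sqrt{X'Y'},\qquad\theta(s):=\int_0^sa(r)\,dr,\qquad\Theta:=\theta(U).
\]
The map $\theta$ is increasing and bi-Lipschitz. Hence the distribution function $G\colon\R\to[0,1]$ of $\Theta$ is Lipschitz, $G(\Theta)=U$, and the density $\mu=G'$ is bounded and has compact support. Almost surely $G$ is differentiable at $\Theta$, and by~\eqref{eq:quantile}
\begin{equation}
\label{eq:mu}
\mu(\Theta)=\frac1{a(U)}=\sqrt{\rho_0(X(U))\,\rho(Y(U))}.
\end{equation}
Taking logarithms and expectations, we find
\begin{equation}
\label{eq:half}
E(\mu)=\frac12E(\rho_0)+\frac12E(\rho).
\end{equation}

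Now let $W:=\Theta+\sigma N$. Its density and its distribution function are
\[
\mu_h(w)=\Ex'\mu(w+\sigma N'),\qquad G_h(w)=\Ex'G(w+\sigma N').
\]
Since $\mu_h$ is smooth and positive, $G_h$ is a diffeomorphism from $\R$ onto $(0,1)$, and $V:=G_h(W)$ is uniform on $(0,1)$. Therefore
\[
q_h:=\text{the law of }\bigl(X(U),Y(V)\bigr)
\]
belongs to $\Gamma(\rho_0,\rho)$.

The pair $(U,W)$ has density $p_h(\theta(s),w)$, and $p_h(\Theta,W)=(4\pi h)^{-1/2}e^{-N^2/2}$. Changing variables by $x=X(s)$ and $y=Y(G_h(w))$, we see that $q_h$ has a density, and that
\[
q_h\bigl(X(U),Y(V)\bigr)=\frac{e^{-N^2/2}}{\sqrt{4\pi h}}\;\frac{\rho_0(X(U))\,\rho(Y(V))}{\mu_h(W)}.
\]
We divide by $k_h(X(U),Y(V))$ and take the expectation of the logarithm. With~\eqref{eq:half} this gives
\begin{equation}
\label{eq:split}
\iint q_h\log\frac{q_h}{k_h}=\bigl[E(\mu)-E(\mu_h)\bigr]+\Ex\Bigl[\frac{D(X(U),Y(V))}{\sigma^2}-\frac{N^2}2\Bigr].
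\end{equation}

\subsection{Conclusion}
Consider the first term in~\eqref{eq:split}. By Lebesgue's differentiation theorem, $\mu_h\to\mu$ almost everywhere. From $\mu(w)\leq Ce^{-|w|}$ we get $\mu_h(w)\leq Ce^{-|w|}$ for $h\leq1$, and hence $|\mu_h\log\mu_h|\leq Ce^{-|w|/2}$. So $E(\mu_h)\to E(\mu)$ by dominated convergence.

For the second term, note that
\begin{equation}
\label{eq:VU}
\frac{V-U}\sigma=\Ex'\,\frac{G\bigl(\Theta+\sigma(N+N')\bigr)-G(\Theta)}\sigma .
\end{equation}
Since $G$ is Lipschitz and $\Ex'N'=0$, dominated convergence and~\eqref{eq:mu} give, almost surely,
\[
\frac{|V-U|}\sigma\leq C(1+|N|)\qquad\text{and}\qquad\frac{V-U}\sigma\longrightarrow\frac N{a(U)}.
\]
On the other hand,~\eqref{def:D} shows that $0\leq D(X(s),Y(t))\leq C(t-s)^2$, and that
\[
D(X(s),Y(t))=\frac12a(s)^2(t-s)^2+o\bigl((t-s)^2\bigr)\qquad\text{as }t\to s
\]
whenever $s$ is a Lebesgue point of $X'$ and $Y'$, hence for almost every $s$. It follows that $\sigma^{-2}D(X(U),Y(V))$ is bounded by $C(1+|N|)^2$ and converges almost surely to $N^2/2$. The second term in~\eqref{eq:split} therefore tends to zero as well, and Lemma~\ref{lemma:upper} is proved.\qed

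\section{Lower bound}
\label{sec:lower}

We prove Lemma~\ref{lemma:lower}. For complex $z$ with $\operatorname{Re}z\geq0$ define, with the principal branch of the square root,
\[
f(z):=\sqrt{\frac z{2\pi}}\int_0^L\!\!\int_0^L\sqrt{\rho_0(x)\rho(y)}\;e^{-zD(x,y)}\,dxdy,
\qquad\text{so that}\qquad Z_h=f\Bigl(\frac1{2h}\Bigr).
\]
This function is continuous on the closed half-plane and holomorphic in its interior. Since $D\geq0$, it satisfies $|f(z)|\leq C|z|^{1/2}$; in particular $f(0)=0$.

Let $z=i\tau$ with $\tau\in\R\setminus\{0\}$. The functions $u:=\sqrt{\rho_0}\,e^{-i\tau\ph}$ and $v:=\sqrt\rho\,e^{-i\tau\psi}$, extended by zero, have norm one in $L^2(\R)$. By~\eqref{eq:gap}, the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
|f(i\tau)|=\biggl|\int_\R v(y)\biggl(\sqrt{\frac{|\tau|}{2\pi}}\int_\R u(x)e^{i\tau xy}\,dx\biggr)dy\biggr|\leq\|v\|_{L^2}\|u\|_{L^2}=1.
\]

For $\eta>0$, the function $f(z)/(1+\eta z)$ thus has modulus at most one on the imaginary axis, and it tends to zero as $|z|\to\infty$ in the half-plane. The maximum modulus principle on large half-discs gives $|f(z)|\leq|1+\eta z|$ for $\operatorname{Re}z\geq0$. Taking $z=1/(2h)$ and letting $\eta\to0$, we conclude that $Z_h\leq1$.\qed

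\end{document}
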